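\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Li}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\db}{DB}
\DeclareMathOperator{\kautz}{Kautz}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\coker}{coker}

\title{Spanning trees of a directed line graph, one exchange at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knuth's formula counts the spanning trees of a directed line graph $\Li G$ in terms of those of $G$. Levine refined it to an identity of generating functions, which Bidkhori and Kishore proved by a Pr\"ufer-type bijection. We give a shorter bijective proof. It grows $\Li G$ from $G$ one vertex at a time and exchanges two outedges whenever a cycle appears; a table with three columns verifies the whole construction. We then recover the encoding of binary de Bruijn sequences, and we obtain the critical groups of the de Bruijn and Kautz graphs by a change of basis.
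\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite directed graph, with loops and multiple edges allowed. Write $s(e)$ and $t(e)$ for the source and target of an edge, and $\Out(v)$ for the set of edges with source $v$. The vertices of the line graph $\Li G$ are the edges of $G$, and $e$ points to $f$ when $f\in\Out(t(e))$. Spanning trees are directed toward their root, which may be any vertex. Let $\Tr(G)$ be the set of spanning trees of $G$.

When no vertex has indegree $0$, a formula of Knuth \cite{Kn} gives
\[|\Tr(\Li G)|=|\Tr(G)|\prod_{v\in V}\outdeg(v)^{\indeg(v)-1}.\]
Levine \cite{Le} attached a variable $x_e$ to each $e\in E$ and extended the formula to the polynomials
\[\kappa^{edge}(G)=\sum_{T\in\Tr(G)}\ \prod_{e\in T}x_e,\qquad
\kappa^{vertex}(\Li G)=\sum_{T\in\Tr(\Li G)}\ \prod_{(e,f)\in T}x_f.\]
Both authors asked for a bijection. The main theorem of Bidkhori and Kishore \cite{BK} supplies one, and our purpose is to prove that theorem more simply.

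\medskip
\noindent\textbf{Theorem~\ref{main}.} \textit{If no vertex of $G$ has indegree $0$, then an explicit bijection matches equal terms on the two sides of}
\[\kappa^{vertex}(\Li G)=\kappa^{edge}(G)\prod_{v\in V}\Bigl(\sum_{s(e)=v}x_e\Bigr)^{\indeg(v)-1}.\]
\medskip

The proofs of Knuth, Levine and Sato \cite{Sa} rest on the Matrix-Tree Theorem. The bijection of \cite{BK} removes leaves in the manner of Pr\"ufer. It requires separate arguments that decoding never stalls, that decoding produces a spanning tree, that encoding produces a spanning tree of $G$, and that the two procedures are inverse. Our proof uses no determinants, and it replaces these four arguments by a list of the three ways in which two vertices can both reach the root.

The proof has close relatives. The plan of contracting $\Li G$ step by step to $G$ is due to Orlin \cite{Or}, who derived Knuth's formula in this way from identities for arborescences. Picciotto \cite{Pi} turned Orlin's argument into a code for the trees of the complete graph. Bernardi and Morales \cite{BM} proved a formula for multitype trees that specializes to Levine's identity. They compare the numbers of trees with different degree sequences by moving a marked edge between two vertices, and one case of their move amounts to exchanging the parents of those vertices. Thus neither contraction nor exchange is a new device. The contribution here is Lemma~\ref{exchange}, which shows that one exchange makes an entire contraction step a weight-preserving bijection, for any graph and any position of the root.

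Two further results appear in \cite{BK}. One is a bijection between pairs of binary de Bruijn sequences and binary words, requested by Stanley \cite[Exercise 5.73]{St}. The other is the structure of the critical groups of the de Bruijn and Kautz graphs. We give short proofs of these as well.

Section~\ref{defs} fixes conventions, and Section~\ref{trees} contains the complete proof of Theorem~\ref{main}. Section~\ref{sequences} applies it to de Bruijn sequences. Section~\ref{groups}, which is independent of the bijection, treats the critical groups.

\section{Background and definitions}\label{defs}

Borrowing a symbol from \cite{BK}, we give the root of a tree a fictitious outedge $\Omega$. We regard $\Omega$ as an edge of weight $1$ whose target is a point $\infty$ outside the graph.

\begin{definition}[Configurations and spanning trees]
In a \textit{configuration} of a directed graph, each vertex chooses either one of its outedges or $\Omega$, and exactly one vertex chooses $\Omega$. A \textit{spanning tree} is a configuration without a cycle. Equivalently, the choices lead from every vertex to $\infty$.
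\end{definition}

The edge $f$ of $G$ and the edges $(e,f)$ of $\Li G$ all have weight $x_f$. The \textit{weight} of a configuration or a tuple is the product of the weights of its members. Hence $\kappa^{edge}(G)$ and $\kappa^{vertex}(\Li G)$ are the total weights of $\Tr(G)$ and $\Tr(\Li G)$.

The remaining definitions are needed only in Sections~\ref{sequences} and~\ref{groups}. The vertices of the iterated line graph $\Li^nG$ are the walks with $n$ edges in $G$. For $m\ge2$, the \textit{de Bruijn graph} $\db_n(m)$ is $\Li^n$ of the graph with one vertex and $m$ loops. The \textit{Kautz graph} $\kautz_n(m)$ is $\Li^{n-1}$ of the loopless complete directed graph on $m+1$ vertices.

\begin{definition}[Laplacian and critical group]
The \textit{Laplacian} $\Delta_G:\zz^V\to\zz^V$ sends $v$ to $\sum_{s(e)=v}(v-t(e))$. If $G$ is strongly connected and $\indeg(v)=\outdeg(v)$ for all $v$, its \textit{critical group} $K(G)$ is the torsion subgroup of $\coker\Delta_G$.
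\end{definition}

\section{Counting spanning trees by exchanges}\label{trees}

We prove the identity in the following form.

\begin{theorem}\label{main}
If no vertex of $G=(V,E)$ has indegree $0$, there is an explicit weight-preserving bijection
\[\sigma:\ \Tr(G)\times\prod_{v\in V}\Out(v)^{\indeg(v)-1}\ \longrightarrow\ \Tr(\Li G).\]
Consequently,
\begin{equation}\label{identity}
\kappa^{vertex}(\Li G)=\kappa^{edge}(G)\prod_{v\in V}\Bigl(\sum_{s(e)=v}x_e\Bigr)^{\indeg(v)-1}.
\end{equation}
\end{theorem}

The plan has two parts.
\begin{enumerate}[-]
\item We pass from $G$ to $\Li G$ by adding one vertex at a time.
\item We show that each new vertex accounts for one linear factor in Eq.~(\ref{identity}).
\end{enumerate}

For each $v\in V$ fix an edge $a_v$ with target $v$, and let $A=\{a_v:v\in V\}$. For $A\subseteq S\subseteq E$, define a graph $H_S$ on the vertex set $S$ as follows. A vertex $e\in S$ has one outedge for each $f\in\Out(t(e))$. This outedge is named $f$ and has weight $x_f$. Its target is $f$ if $f\in S$, and $a_{t(f)}$ otherwise. Then $H_E=\Li G$, and $v\mapsto a_v$ identifies $G$ with $H_A$, weights included.

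Let $w\in S\setminus A$ and $u=a_{t(w)}$. Two facts are immediate from the definition.
\begin{enumerate}[(i)]
\item In $H_S$, the outedges of $u$ and of $w$ have the same names, weights and targets.
\item $H_{S\setminus w}$ is obtained from $H_S$ by deleting the outedges of $w$ and then merging $w$ into $u$.
\end{enumerate}

\medskip
\noindent\textbf{The map $\sigma_w$:} The input is a tree $T\in\Tr(H_{S\setminus w})$ and an edge $g\in\Out(t(w))$.
\begin{enumerate}[Step 1.]
\item In $H_S$, let $w$ choose $g$. Let each other vertex choose the outedge with the same name as in $T$, or $\Omega$ if it is the root of $T$.
\item If $w$ now lies on a cycle, exchange the choices of $u$ and $w$.
\end{enumerate}
\medskip

For example, let $G$ have vertices $0,1$ and edges $00,01,10,11$, and take $a_0=10$ and $a_1=01$. The tree $\{01\}$ of $G$ appears in $H_A$ as $10\to01$. Add $w=00$ with $g=00$. This creates a loop, so $00$ and $10$ exchange choices, giving $10\to00\to01$. Next add $w=11$ with $g=10$. No cycle appears, and we obtain the tree $11\to10\to00\to01$ of $\Li G$. Its weight is $x_{01}x_{00}x_{10}$, the weight of the input.

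\begin{lemma}\label{exchange}
The map $\sigma_w$ is a weight-preserving bijection
\[\Tr(H_{S\setminus w})\times\Out(t(w))\longrightarrow\Tr(H_S).\]
\end{lemma}

\begin{proof}
Step 1 identifies the inputs $(T,g)$ with certain configurations of $H_S$. Write a configuration of $H_S$ as $(F,f,g)$, where $f$ is the choice at $u$, $g$ is the choice at $w$, and $F$ consists of all the other choices. Fix $F$. We may assume that $F$ has no cycle, since otherwise it occurs in no input and in no tree of $H_S$.

A walk that leaves $u$ or $w$ along $h\in\Out(t(w))\cup\{\Omega\}$ and then follows $F$ must stop at $u$, $w$ or $\infty$. Call this point $\fin(h)$. By (i), it does not depend on whether the walk starts at $u$ or at $w$.

By (ii), the configuration $(F,f,g)$ is an input exactly when $\fin(f)=\infty$. (In that case the unique $\Omega$ is $f$ or lies in $F$, so $g\neq\Omega$ automatically.) It is a tree of $H_S$ exactly when the two arrows $u\to\fin(f)$ and $w\to\fin(g)$ form no cycle. So the two sets are described by the following values of $(\fin(f),\fin(g))$.
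\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\text{inputs} & (\infty,\infty) & (\infty,u) & (\infty,w)\\ \hline
\text{trees of }H_S & (\infty,\infty) & (\infty,u) & (w,\infty)
\end{array}
\]
The rows agree in the first two columns. In the third, exchanging $f$ and $g$ is a weight-preserving bijection from one row to the other. The inputs in the third column are those in which $w$ lies on a cycle, so this is the exchange made in Step 2.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Add the elements of $E\setminus A$ to $A$ in a fixed order, and compose the maps $\sigma_w$. The result is a weight-preserving bijection
\[\Tr(H_A)\times\prod_{w\in E\setminus A}\Out(t(w))\longrightarrow\Tr(H_E).\]
Each $v$ is the target of exactly $\indeg(v)-1$ edges of $E\setminus A$, so this is the required map $\sigma$. Summing weights gives Eq.~(\ref{identity}).
\end{proof}

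The table also gives the inverse. Take the vertices $w$ in the opposite order. If the path from $a_{t(w)}$ to the root visits $w$, exchange the choices of these two vertices. Then record the choice of $w$ and merge $w$ into $a_{t(w)}$.

\section{The bijection for de Bruijn sequences}\label{sequences}

Let $\mathcal{B}(n)$ be the set of binary words of length $2^n$ which, read cyclically, contain each binary word of length $n$ exactly once. Rotations count as different words. Stanley asked for a bijection $\mathcal{B}(n)\times\mathcal{B}(n)\to\{0,1\}^{2^n}$. Concatenating two codes from the next theorem gives one. The deduction is that of \cite{BK}, with our map $\sigma$ in place of theirs.

\begin{theorem}
For $n\ge1$ there is an explicit bijection $\mathcal{B}(n)\to\{0,1\}^{2^{n-1}}$.
\end{theorem}

\begin{proof}
Write $D_k=\db_k(2)$. A Hamiltonian path of $D_n$ is an Eulerian trail of $D_{n-1}$, and such a trail is closed because indegrees equal outdegrees. Listing the successive cyclic subwords of length $n$ therefore identifies $\mathcal{B}(n)$ with the Hamiltonian paths of $D_n$. These are the spanning trees of $D_n=\Li D_{n-1}$ with squarefree weight.

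By Theorem~\ref{main}, such a path corresponds to a tree $T$ of $D_{n-1}$ together with one outedge $g_v\notin T$ at each vertex $v$. The edge $g_v$ is forced except at the root, where it carries one bit. By the same theorem, a tree of $D_{k+1}$ corresponds to a tree of $D_k$ and $2^k$ bits. Since $D_0$ has just one tree, $T$ corresponds to $2^{n-1}-1$ further bits.
\end{proof}

\section{The critical groups}\label{groups}

The next theorem was proved in \cite{BK} by an induction on Sylow subgroups, using the orders of the groups and an isomorphism of Levine. We read it directly from a presentation.

\begin{theorem}\label{critical}
For $m\ge2$ and $n\ge1$,
\begin{align*}
K(\db_n(m))&\cong(\zz_{m^n})^{m-2}\oplus\bigoplus_{i=1}^{n-1}(\zz_{m^i})^{m^{n-1-i}(m-1)^2},\\
K(\kautz_n(m))&\cong(\zz_{m+1})^{m-1}\oplus(\zz_{m^{n-1}})^{m^2-2}\oplus\bigoplus_{i=1}^{n-2}(\zz_{m^i})^{m^{n-2-i}(m-1)^2(m+1)}.
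\end{align*}
\end{theorem}

Both formulas follow from one lemma. For strongly connected $G$ and prime $m$, an equivalent formula is in \cite[Section 4]{Le}. Relations of the shape $my=y'$ also underlie the computation of Chan, Hollmann and Pasechnik \cite{CHP} for generalized de Bruijn and Kautz graphs.

\begin{lemma}\label{iterate}
Let $G$ have $N$ vertices, each with indegree and outdegree $m\ge2$. For $n\ge1$,
\[\coker\Delta_{\Li^nG}\cong\coker(m^n\Delta_G)\oplus(\zz_{m^n})^{N(m-2)}\oplus\bigoplus_{i=1}^{n-1}(\zz_{m^i})^{Nm^{n-1-i}(m-1)^2}.\]
\end{lemma}

\begin{proof}
A regular bipartite multigraph has a perfect matching, so we can choose \textit{special} edges in $G$, one leaving and one entering each vertex. For a walk $p$ with $|p|\le n$ edges, let $[p]$ be the sum of all $n$-edge walks that begin with $p$. Call $p$ \textit{basic} if it is a single vertex or its last edge is not special.

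For $|p|<n$ we have $[p]=\sum_e[pe]$, and exactly one edge $e$ in this sum is special. By induction on length, every $[p]$ is an integer combination of basic ones. There are $N+\sum_{k=1}^nNm^{k-1}(m-1)=Nm^n$ basic walks, so they give a basis of the free abelian group on the $Nm^n$ vertices of $\Li^nG$.

For $|p|\ge1$, let $p'$ be the walk that remains when the first edge of $p$ is deleted. With $\Delta=\Delta_{\Li^nG}$, we have
\begin{equation}\label{relations}
\Delta[p]=m[p]-[p']\quad(|p|\ge1),\qquad
\Delta[v]=\sum_{s(e)=v}\bigl([v]-[t(e)]\bigr)\quad(v\in V).
\end{equation}
For $|p|=n$ this is the definition of $\Delta$, and the other cases follow by summing over extensions. Thus $\coker\Delta$ has one generator and one relation for each basic walk.

Declare $p'$ to be the parent of $p$. The basic walks then form a forest with root set $V$ and all leaves at depth $n$. A root has $m-1$ children, and any other non-leaf has $m$. Designate a \textit{first} child of every non-leaf, and let $y_p$ be the generator of the leaf reached from $p$ by following first children. The relations at the first children eliminate the non-leaf generators, by the substitution $[p]=m^{n-|p|}y_p$. The relations at the remaining children $p$ and at the roots $v$ become
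\[m^{n-|p|+1}(y_p-y_{p'})=0,\qquad m^n\sum_{s(e)=v}(y_v-y_{t(e)})=0.\]

Each leaf generator equals $y_p$ for exactly one $p$ that is a root or a non-first child. Ordering these $p$ by length, we see that the $y_v$ and the differences $y_p-y_{p'}$ arise from the leaf generators by a unitriangular change of basis. So the group is the direct sum of $\coker(m^n\Delta_G)$ and one copy of $\zz_{m^{n-|p|+1}}$ for each non-first child $p$. There are $N(m-2)$ such children at depth $1$, and $Nm^{k-2}(m-1)^2$ at depth $k$ for $2\le k\le n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{critical}}]
For the de Bruijn graphs, apply Lemma~\ref{iterate} with $N=1$ and $\Delta_G=0$.

For the Kautz graphs, let $G$ be the complete directed graph on $v_0,\dots,v_m$, and put $z_i=v_i-v_0$. The image of $\Delta_G$ is generated by $z_1+\dots+z_m$ and the elements $(m+1)z_i$. Hence the Smith normal form of $\Delta_G$ has one entry $1$, one entry $0$, and $m-1$ entries $m+1$. This settles $n=1$. Since $m$ and $m+1$ are coprime, it also gives
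\[\coker(m^{n-1}\Delta_G)\cong\zz\oplus(\zz_{m^{n-1}})^m\oplus(\zz_{m+1})^{m-1}.\]
For $n\ge2$, apply Lemma~\ref{iterate} to $\Li^{n-1}G$ with $N=m+1$, and use $m+(m+1)(m-2)=m^2-2$.
\end{proof}

\end{document}
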